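\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\ex}[1]{\,\mathrm{e}^{#1\cdot x}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Uniqueness of the Lie algebra of translations of the Einstein-Cartan action in dimensions higher than three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential identities of the Einstein-Cartan action can be recombined into infinitely many forms of translational invariance. We determine which Lie algebras can arise in this way. Transformations of any finite order are allowed. They need not be covariant and need close only on shell, but they must be regular at flat spacetime and free of explicit coordinate dependence. For $D\geq4$ we prove that every complete set of such transformations with a field independent Lie bracket has, after complexification, the algebra of all vector fields as a quotient. If the set consists of the Lorentz rotations and $D$ translations, exactly two algebras occur: the semidirect sum and the direct sum of vector fields and local rotations. In particular, no choice of generators gives the Poincar\'e gauge algebra, or any other algebra of Yang-Mills type. These conclusions fail for $D=3$, and they fail if regularity at flat spacetime is dropped.
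\end{abstract}
\maketitle

\section{Introduction}

Kiriushcheva and Kuzmin \cite{KK} obtained from the Euler derivatives (EDs) of the Einstein-Cartan (EC) action a differential identity (DI) which gives a translation in the tangent space in any dimension $D$. These translations, known also from \cite{Hehl}, close with the Lorentz rotations, and the structure functions are the curvature and the torsion. Corral and Bonder \cite{CB} extended this algebra to general gauge theories of gravity. Montesinos, Gonz\'alez, Celada and D\'iaz \cite{MGCD} found a different translation, which reduces for $D=3$ to the Poincar\'e transformation of \cite{AT,Witten}. For $D>3$ its algebra is open and still depends on the curvature.

It is widely held that this dependence cannot be avoided, and that gravity is a Poincar\'e gauge theory only for $D=3$ (see \cite{Witten} and, recently, \cite{Gio}). The arguments known to us examine one particular transformation at a time. However, structure functions change when DIs are recombined with field dependent coefficients \cite{BK,HT}. For $D=3$ the same action is invariant under two inequivalent Lie algebras, one made of diffeomorphisms and rotations and the other of local Poincar\'e transformations. The freedom of recombination is stressed in the conclusion of \cite{KK}, where it is asked which of the many possible translations form a group.

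The available general theorems do not answer this question. A gauge algebra can be abelianized if locality in spacetime is given up \cite{BV,HT}. The classification of Anderson and Torre \cite{AnTo} says that in four dimensions the local symmetries of the vacuum equations are field dependent diffeomorphisms and scalings, but not which families of them close. The uniqueness theorems for spin-two interactions \cite{Wald,BDGH} hold modulo field dependent redefinitions of parameters, so they identify the very algebras that we wish to distinguish.

Our aim is to treat all recombinations at once. We show that for $D\geq4$, whenever the structure functions can be made field independent, the algebra of diffeomorphisms reappears. With the usual rotations and $D$ translations there are just two possibilities. The one substantial result that we take from the literature is the structure theorem for Lie pseudoalgebras of Bakalov, D'Andrea and Kac \cite{BDK}.

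In Section II we define the class of transformations and state the results. In Section III plane gravitational waves are used to find an eigenvalue of the bracket with a constant translation; this is the step that needs $D\geq4$. In Section IV the algebras are derived from this eigenvalue. The role of the assumptions is discussed in the conclusion, and two algebraic properties are proved in Appendix A.

\section{Complete sets of differential identities of the Einstein-Cartan action}

We work on $\mathbb R^D$ with the first order action
\begin{equation}
S(e,\omega)=-\int d^Dx\;e\,e^{\mu(\alpha)}e^{\nu(\beta)}R_{\mu\nu(\alpha\beta)} .
\end{equation}
The fields $\phi=(e,\omega)$ are regarded as one-forms with values in $\mathbb R^D$ and in $\mathfrak r=\mathfrak{so}(1,D-1)$. The field equations say that the torsion and the Ricci tensor vanish. The flat solution $\phi_0$ is $e=dx$, $\omega=0$.

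Integration by parts turns a DI into an invariance with an arbitrary parameter, and conversely, so we speak only of transformations. A diffeomorphism and a rotation with parameter $\chi=(\xi,r)$ act by
\begin{equation}
\Delta_\chi e=\mathcal L_\xi e+re,\qquad
\Delta_\chi\omega=\mathcal L_\xi\omega-dr-[\omega,r].
\label{Delta}
\end{equation}
Up to a sign, the translation of \cite{KK} is (\ref{Delta}) with $\xi^\mu=e^{\mu(\alpha)}t_{(\alpha)}$ and $r=\xi^\mu\omega_\mu$.

We call a linear differential operator \textit{local} if it has finite order and its coefficients are smooth functions of the fields and finitely many of their derivatives, with no explicit dependence on $x$. The coefficients need be defined only near their values at $\phi_0$. The sign $\approx$ denotes equality up to a combination of EDs and their derivatives with such coefficients.

Let $\delta_\epsilon\phi$ be an invariance which is local in $n$ arbitrary functions $\epsilon=(\epsilon^1,\dots,\epsilon^n)$. We call it a \textit{complete set} if there are local operators $M$ and $J$ with
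\begin{equation}
\delta_\epsilon\phi\approx\Delta_{M\epsilon}\phi,\qquad
\Delta_\chi\phi\approx\delta_{J\chi}\phi .
\label{complete}
\end{equation}
This is the usual equivalence of generating sets \cite{HT}. The number $n$ is arbitrary, so the DIs may be dependent. The sets of \cite{KK} and \cite{MGCD} are complete.

With a prime denoting the linearization in the fields, we put $[\delta_1,\delta_2]\phi=(\delta_1\phi)'[\delta_2\phi]-(\delta_2\phi)'[\delta_1\phi]$. A complete set is a \textit{Lie set} if
\begin{equation}
[\delta_{\epsilon_1},\delta_{\epsilon_2}]\phi\approx\delta_{\{\epsilon_1,\epsilon_2\}}\phi ,
\label{closure}
\end{equation}
where $\{\,,\}$ is a Lie bracket given by a bilinear differential operator with constant coefficients, of any order. Brackets without derivatives are those of Yang-Mills type. The transformations (\ref{Delta}) are a Lie set, with the case $\kappa=1$ of the bracket
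\begin{equation}
\{(\xi_1,r_1),(\xi_2,r_2)\}=\bigl([\xi_1,\xi_2],\;[r_1,r_2]+\kappa\,(\xi_1\cdot\partial r_2-\xi_2\cdot\partial r_1)\bigr).
\label{two}
\end{equation}

We shall prove the following for $D\geq4$.

\textbf{(A)} \textit{For every Lie set there is a differential operator $\rho$ with constant, possibly complex, coefficients which maps the complexified algebra of parameters homomorphically onto the algebra of all complex vector fields. If a constant parameter leaves $\phi_0$ unchanged, $\rho$ sends it to the displacement that it generates.}

\textbf{(B)} \textit{Suppose that a Lie set consists of the rotations $\Delta_{(0,r)}$ and $D$ further transformations. Then a real, field independent, invertible differential substitution of the parameters brings its bracket to the form (\ref{two}) with $\kappa=1$ or $\kappa=0$. Both cases occur, and they are inequivalent.}

\section{Constant translations and plane waves}

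Consider any Lie set, and extend all linear relations to complex fields and parameters. For an operator $O$ with constant coefficients, $O(k)$ is its symbol, $O(u\ex{k})=O(k)u\ex{k}$, with $k\in\mathbb C^D$. We expand about flat spacetime,
\[
\phi=\phi_0+\varphi,\qquad \delta_\epsilon\phi=G\epsilon+\tau_\epsilon\varphi+O(\varphi^2),\qquad
\Delta_\chi\phi=\Delta^0\chi+K_\chi\varphi .
\]
Below, $\varphi$ always solves the linearized field equations.

The operator $\Delta^0(\xi,r)=(d\xi+r\,dx,\,-dr)$ has an injective symbol for $k\neq0$. It can therefore be cancelled on the left in any identity between operators with constant coefficients. Its kernel consists of the Poincar\'e parameters $(a+\Omega x,-\Omega)$, for which $K_\chi$ is the ordinary Poincar\'e action on $\varphi$. Let $M_0,J_0$ be the values of $M,J$ at $\phi_0$. Then (\ref{complete}) gives
\begin{equation}
G=\Delta^0M_0,\qquad \Delta^0=GJ_0,\qquad M_0J_0=1,
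\label{flat}
\end{equation}
and, in the next order,
\begin{equation}
\tau_\epsilon\varphi=K_{M_0\epsilon}\varphi+G\,b(\epsilon,\varphi),
\label{tau}
\end{equation}
where $b$ is a bilinear differential operator with constant coefficients.

Let $\mathfrak s$ be the space of parameters with $Gs=0$. By (\ref{flat}), $M_0$ maps $\mathfrak s$ onto the Poincar\'e parameters. For $s,s'\in\mathfrak s$ and any $\epsilon$, the zeroth and first orders of (\ref{closure}) are
\begin{equation}
\tau_sG\epsilon=G\{s,\epsilon\},\qquad
(\tau_s\tau_{s'}-\tau_{s'}\tau_s)\varphi=\tau_{\{s,s'\}}\varphi .
\label{lin}
\end{equation}
In particular $\mathfrak s$ is a subalgebra.

Let $\mathfrak t$ be the space of constant elements of $\mathfrak s$. For $t\in\mathfrak t$ we have $M_0t=(a,0)$ with a constant vector $a=a(t)$, and $K_{M_0t}=a\cdot\partial$. Every vector $a$ occurs, as $t=J_0(a,0)$ shows. Fix $t\in\mathfrak t$ and let $T(k)$ be the $n\times n$ symbol of $\ad_t=\{t,\cdot\}$. We shall show that
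\begin{equation}
\det\bigl(T(k)-a\cdot k\bigr)=0\quad\text{for every null }k\in\mathbb C^D .
\label{eigen}
\end{equation}
If this were false, $\tau_t$ would separate gravitons from pure gauge waves and so select a polarization tensor for each graviton. We show that no such selection exists. The obstruction is related to Weinberg's observation that a massless spin-two particle has no covariant polarization tensor \cite{Weinberg}.

Suppose, then, that (\ref{eigen}) fails at some null $k$. Because $D\geq4$, this $k$ lies in a complex two-plane $\Pi$ on which the Minkowski metric vanishes identically. From now on $k\in\Pi$. We call $k$ \textit{regular} if the determinant in (\ref{eigen}) is not zero. The regular points form a nonempty Zariski open subset of $\Pi$.

For $h$ in the symmetric square $S^2\Pi$, let $w(k,h)\ex{k}$ be the perturbation with N-bein part $\frac12h\ex{k}$ and vanishing linearized torsion. Since $k^2$, $k^\mu h_{\mu\nu}$ and the trace of $h$ are zero, it solves the linearized equations for all $k\in\Pi$. The amplitude $w$ is polynomial in $k$ and linear in $h$.

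Let $\mathcal Z_k$ be the space of linearized solutions of the form $\ex{k}$ times a polynomial. Let $\mathcal G_k\subset\mathcal Z_k$ consist of the $G\epsilon$ with $\epsilon$ of the same form. We put $\theta=\tau_t-a\cdot k$ and denote by $\mathcal C_k$ the subspace of $\mathcal Z_k$ annihilated by some power of $\theta$.

For regular $k$, the operator $\ad_t-a\cdot k$ is invertible on the parameters of this form and of degree at most $d$. Indeed, it is triangular with respect to the degree, with diagonal blocks $T(k)-a\cdot k$. By (\ref{lin}), $\theta$ maps the finite dimensional image of this space under $G$ onto itself. So $\theta$ is injective on $\mathcal G_k$, and
\begin{equation}
\mathcal C_k\cap\mathcal G_k=0\quad\text{for regular }k.
\label{cap}
\end{equation}

Write $b(t,w(k,h)\ex{k})=\beta(k)h\ex{k}$, where $\beta$ is polynomial, and define
\begin{equation}
u(k,h)=\bigl(T(k)-a\cdot k\bigr)^{-1}\beta(k)h,\qquad
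z(k,h)=w(k,h)-G(k)u(k,h).
\label{z}
\end{equation}
Equations (\ref{tau}) and (\ref{lin}) give $\theta(z\ex{k})=0$. The amplitude $z$ is rational in $k$. Our next step is to show, using Lorentz transformations, that it has no poles.

We first choose suitable Lorentz parameters. Substitution of (\ref{tau}) into the first relation (\ref{lin}) gives $G\{t,\epsilon\}=a\cdot\partial\,G\epsilon+Gb(t,G\epsilon)$. Cancelling $\Delta^0$ and then taking $\epsilon=s\in\mathfrak s$, we find
\begin{equation}
M_0\{t,s\}=a\cdot\partial\,M_0s .
\label{inter}
\end{equation}
The elements of $\mathfrak s$ that are at most linear in $x$ form a finite dimensional space. It is preserved by $\ad_t$, and $M_0$ maps it onto the Poincar\'e parameters. For large $j$ it is the direct sum of the kernel and the image of $(\ad_t)^j$, and by (\ref{inter}) $M_0$ annihilates the image. Hence for any complex Lorentz generator $\Omega$ there is an $\ell\in\mathfrak s$, at most linear in $x$, with
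\[
M_0\ell=(\Omega x,-\Omega),\qquad (\ad_t)^j\ell=0 .
\]
By the second relation (\ref{lin}), the $j$-fold commutator of $\theta$ with $\tau_\ell$ vanishes on $\mathcal Z_k$. Therefore $\tau_\ell$ preserves $\mathcal C_k$.

Any linear map $A$ of $\Pi$ is the restriction of a complex Lorentz generator: let it act as $-A^T$ on a dual null plane, and as zero on the orthogonal complement of the two planes. Take the corresponding $\ell$. Let $k_\lambda,h_\lambda$ be the images of $k,h$ under $\exp(\lambda A)$, with $k$ regular, and put
\[
\psi_\lambda=z(k_\lambda,h_\lambda)\ex{k_\lambda}
\]
for small $\lambda$. Differentiating $(\tau_t-a\cdot k_\lambda)\psi_\lambda=0$ at $\lambda=0$, we get $\theta\dot\psi_0=(a\cdot Ak)\psi_0$, so $\theta^2\dot\psi_0=0$. Thus both $\dot\psi_0$ and $\tau_\ell\psi_0$ belong to $\mathcal C_k$.

Modulo $\mathcal G_k$, both are equal to $K_{M_0\ell}(w\ex{k})$. For $\dot\psi_0$ this follows from (\ref{z}) and the Lorentz covariance of $w$. For $\tau_\ell\psi_0$ it follows from (\ref{tau}) and (\ref{lin}). By (\ref{cap}), $\dot\psi_0=\tau_\ell\psi_0$. At $x=0$ this equality reads
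\begin{equation}
(Ak)\cdot\frac{\partial}{\partial k}\,z(k,h)+z(k,\dot h_0)=Q_A(k)\,z(k,h),
\label{ode}
\end{equation}
where $Q_A(k)$, the symbol of $\tau_\ell$ at $x=0$, is a polynomial matrix.

Suppose that $z$, as a matrix acting on $h$, has a pole of order $\nu\geq1$ along an irreducible curve in $\Pi$. At a general point $k\neq0$ of the curve we can choose $A$ so that $Ak$ is transverse to it. The first term of (\ref{ode}) then has a pole of order $\nu+1$, and the other terms have order at most $\nu$. This is impossible. So $z$ has no polar curves and is a polynomial.

The metric part of (\ref{z}) is $h-k\odot\xi(k,h)$. Here $(k\odot\xi)_{\mu\nu}=k_\mu\xi_\nu+k_\nu\xi_\mu$, and $\xi(k,h)$ is the vector component of $M_0(k)u(k,h)$, which is rational in $k$ and linear in $h$. The map $\xi\mapsto k\odot\xi$ is injective for $k\neq0$, so $\xi(k,h)$ is regular on $\Pi\setminus\{0\}$. As $\Pi$ has two dimensions, $\xi$ is a polynomial too.

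Finally, take $\zeta\neq0$ in $\Pi$ and $h=k\odot\zeta$. The wave $w(k,h)\ex{k}$ is pure gauge: it comes from the diffeomorphism $\zeta\ex{k}$ and the rotation that makes the N-bein symmetric. Then (\ref{cap}) gives $z(k,h)=0$ for regular $k$, that is,
\[
\xi(k,k\odot\zeta)=\zeta .
\]
The left-hand side is a polynomial in $k$ which vanishes at $k=0$. This contradiction proves (\ref{eigen}).

Note that (\ref{eigen}) already excludes every bracket of Yang-Mills type, with any finite dimensional Lie algebra. For such a bracket $T(k)$ does not depend on $k$, whereas $a\cdot k$ takes all complex values on the null cone if $a\neq0$.

\section{Group properties of complete sets}

We write the bracket as
\[
\{u\ex{k},v\ex{p}\}=B(k,p)(u,v)\ex{(k+p)},
\]
with $B$ polynomial in $k$ and $p$. A \textit{vector homomorphism} is a polynomial $D\times n$ matrix $\rho(k)$ which takes this bracket to that of vector fields:
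\begin{equation}
\rho(k+p)B(k,p)(u,v)=(\xi_1\cdot p)\,\xi_2-(\xi_2\cdot k)\,\xi_1,\qquad
\xi_1=\rho(k)u,\quad \xi_2=\rho(p)v .
\label{hom}
\end{equation}
Two properties are proved in Appendix A.

\textbf{(i)} \textit{For a given bracket there are finitely many vector homomorphisms $\rho_1,\dots,\rho_m$ such that, for every constant $t$, the characteristic polynomial of $T(k)$ is a product of factors $y-c-v\cdot k$. Here $c$ is a constant and $v$ is either zero or one of the vectors $\rho_i(0)t$.}

\textbf{(ii)} \textit{A vector homomorphism of the algebra of vector fields itself is zero or the identity.}

Let $t\in\mathfrak t$. By (\ref{eigen}) and (i), a product of factors $a\cdot k-c-v\cdot k$ vanishes on the null cone. The cone is irreducible and lies in no affine hyperplane, so one factor is identically zero. Hence $a(t)=0$, or $a(t)=\rho_i(0)t$ for some $i$. A complex vector space is not a finite union of proper subspaces, and $a$ is not zero on $\mathfrak t$. So one homomorphism $\rho=\rho_i$ satisfies
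\begin{equation}
\rho(0)t=a(t)\quad\text{for all }t\in\mathfrak t .
\end{equation}

Thus $\rho(k)$ has rank $D$ at $k=0$, and therefore on a Zariski open set. Any $q\neq0$ can be written as $k+p$ with $k,p$ linearly independent and in this set. In (\ref{hom}) choose $\xi_1$ with $\xi_1\cdot p=1$ and $\xi_1\cdot k=0$. The right-hand side becomes $\xi_2-(\xi_2\cdot k)\xi_1$, an invertible function of the arbitrary vector $\xi_2$. So $\rho(q)$ has rank $D$ for every $q$.

The $D\times D$ minors of $\rho$ then have no common zero. By the Nullstellensatz and Cramer's rule, $\rho$ has a polynomial right inverse, so the operator $\rho(\partial)$ maps onto all smooth complex vector fields. This proves (A).

We turn to (B). Now $n=D(D+1)/2$, the matrices $M_0,J_0$ are square, and by (\ref{flat}) $G(k)$ is injective for $k\neq0$. It follows from (\ref{closure}) at $\phi_0$ that the bracket of two rotation parameters is the usual pointwise commutator.

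For fixed $r\in\mathfrak r$ put $\xi(k)=\rho(k)r$. The parameters $r\ex{k}$ and $r\ex{p}$ commute, so (\ref{hom}) gives
\[
(\xi(k)\cdot p)\,\xi(p)=(\xi(p)\cdot k)\,\xi(k).
\]
If $\xi(p)\neq0$ for some $p$, the right-hand side has higher degree in $k$ than the left. Hence $\rho$ annihilates the rotations. On the other $D$ parameters it is a square polynomial matrix, invertible for every $k$, so its inverse is polynomial. The rotations are thus the kernel of $\rho$ and form an ideal.

The complex conjugate homomorphism $\bar\rho$ has the same kernel, and $\bar\rho\rho^{-1}$ is the identity by (ii). So $\rho$ is real, and we can label the $D$ translations by their images $\xi$ under $\rho$.

The bracket of a translation and a rotation has the form
\[
\{\xi\ex{k},r\ex{p}\}=C(p)r\ex{(k+p)},
\]
where the linear map $C(p)$ also depends on $k$ and, linearly, on $\xi$. The Jacobi identity requires
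\begin{equation}
C(p+q)[r,r']=[C(p)r,r']+[r,C(q)r'] .
\label{der}
\end{equation}
So $C(0)$ is a derivation of the semisimple algebra $\mathfrak r\otimes\mathbb C$. It is therefore the commutator with a unique element $\gamma(k)\xi$, and $\gamma$ is a real polynomial matrix. We subtract the rotation $\gamma(\partial)\xi$ from the translation $\xi$. After this invertible substitution $C(0)=0$.

With $q=0$, (\ref{der}) now says that $C(p)$ commutes with the adjoint action. It is thus a scalar on each simple ideal of $\mathfrak r\otimes\mathbb C$. By (\ref{der}) this scalar is additive in $p$, so it equals $p\cdot\sigma(k)\xi$ for a polynomial matrix $\sigma$.

The new translations are exactly the parameters that commute with all constant rotations. They therefore form a subalgebra, which $\rho$ identifies with the vector fields. On each simple ideal they act as the derivative along $\sigma(\partial)\xi$, so $\sigma$ is a vector homomorphism. By (ii), $\sigma=\kappa$ with $\kappa=0$ or $1$. For $D\geq5$ there is only one simple ideal. For $D=4$ there are two, exchanged by complex conjugation, and they have the same $\kappa$ because the bracket is real. We have arrived at (\ref{two}).

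The two cases are inequivalent. For $\kappa=1$ and any constant parameter, all eigenvalues of $T(k)$ have the same part linear in $k$. For $\kappa=0$ a constant translation has both $a\cdot k$ and $0$ as eigenvalues.

It remains to realize $\kappa=0$. Near $\phi_0$ write $e=\Lambda\,\bar e(g)$, where $\Lambda$ is a Lorentz matrix and $\bar e(g)$ is the symmetric square root of the metric, used as in \cite{OP}. We take $(g,\Lambda)$ as variables in place of $e$, and define
\begin{equation}
\hat\delta_\xi=\Delta_{(\xi,\hat r)},\qquad \hat r=-(\Delta_{(\xi,0)}\Lambda)\Lambda^{-1}.
\label{hat}
\end{equation}
Together with the rotations this is a complete set. We have $\hat\delta_\xi g=\mathcal L_\xi g$ and $\hat\delta_\xi\Lambda=0$, while a rotation leaves $g$ fixed and changes $\Lambda$ by $r\Lambda$. So (\ref{two}) with $\kappa=0$ holds on $e$.

To include $\omega$ we use the rule for field dependent parameters,
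\begin{equation}
[\Delta_{\chi_1},\Delta_{\chi_2}]=\Delta_\chi,\qquad
\chi=\{\chi_1,\chi_2\}_{\kappa=1}+\chi_1'[\Delta_{\chi_2}\phi]-\chi_2'[\Delta_{\chi_1}\phi].
\label{soft}
\end{equation}
The vector parts in (\ref{hat}) are field independent, so any failure of closure is a pure rotation. This rotation leaves $e$ fixed and hence is zero. The algebra closes off shell, and (B) is proved.

\section{Conclusion}

Which translations of the EC action form a Lie algebra together with the rotations? For $D\geq4$, only those whose algebra is that of the vector fields. They either act on the rotations as on scalar functions or commute with them. Both behaviours have been reported for the constraints of tetrad gravity, and they are regarded in \cite{KK} as conflicting. At the Lagrangian level both occur, and there is no third.

Only the orders zero and one in $\varphi$ of (\ref{closure}) were needed to restrict the bracket. So the curvature term in the algebras of \cite{KK,MGCD,CB} cannot be removed in favour of the Poincar\'e bracket even up to terms quadratic in $\varphi$. The same proof, with $r$ omitted, applies to the metric Einstein-Hilbert action. There every Lie set with $D$ parameters has the algebra of vector fields.

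The form of the action entered only through its invariance, the flat solution and the waves $w(k,h)$. These waves solve the linearized equations of any Lagrangian that is built covariantly from $e$, the torsion, the curvature and their covariant derivatives and admits the flat solution. To see this, take the complex boost that multiplies $\Pi$ by $\lambda$. The linearized torsion of the wave is zero, and its curvature and the derivatives of its curvature scale as $\lambda^j$ with $j\geq4$. The EDs are tensors of rank at most three and have no components of such weight. Thus (A) and (B) hold for all these Lagrangians, with completeness defined by (\ref{complete}).

The restriction on the dimension is necessary. For $D=3$ the transformations $\delta e=dt+\omega t$, $\delta\omega=0$ and the rotations are a Lie set of Yang-Mills type \cite{AT,Witten}. Our argument stops in that case because there are no totally null two-planes.

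Regularity at flat spacetime is necessary as well. Consider any region of field space in which $D$ curvature scalars $X^A$ have independent gradients, so that they are intrinsic coordinates in the sense of Komar \cite{Komar}. Define a translation by (\ref{hat}) with $\xi\cdot\partial X=\Lambda^{-1}t$, and put $Y=\Lambda X$. Translations and rotations then act by
\[
\delta Y=t+rY,\qquad \delta\Lambda=r\Lambda .
\]
A transformation $\Delta_\chi$ that leaves $Y$ and $\Lambda$ fixed has $\chi=0$. By (\ref{soft}), these transformations obey the Poincar\'e gauge algebra off shell, and they are complete in that region. They contain the inverse of $\partial_\mu X^A$, which does not exist at $\phi_0$.

We have classified the algebras, and not all their realizations on the fields. We have not treated a cosmological constant, for which $\phi_0$ is not a solution, or coefficients that depend explicitly on $x$. Nor do we address which complete set is generated by the first class constraints. If that set is local and closes with field independent structure functions, however, (A) applies to it.

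\appendix

\section{Properties of brackets with constant coefficients}

The bracket $B$ makes the free $\mathbb C[k]$-module $L=\mathbb C[k]^n$ a finite Lie pseudoalgebra in the sense of \cite{BDK}, for the abelian Lie algebra $\mathfrak d=\mathbb C^D$. The element $u(k)$ stands for the parameters $u(\partial)f$ with $f$ arbitrary. Vector fields give the pseudoalgebra $W=W(\mathfrak d)$. Functions with values in a finite dimensional Lie algebra $\mathfrak g$ give $\operatorname{Cur}\mathfrak g$, on which $W$ acts by differentiation. A vector homomorphism is a homomorphism $L\to W$.

We use the following consequence of \cite{BDK} (Theorems 13.10 and 13.15 in the arXiv version). \textit{The pseudoalgebra $L$ has a solvable ideal $\operatorname{Rad}L$ such that $L/\operatorname{Rad}L$ is a finite direct sum of pseudoalgebras $W_i\ltimes\operatorname{Cur}\mathfrak g_i$. Here $W_i$ is a subalgebra of $W$ and $\mathfrak g_i$ is a finite dimensional Lie algebra, and either may be zero.} Let $\rho_i$ be the projection of $L$ to $W_i\subset W$.

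To prove (i), fix a constant $t$. Call a function of $k$ \textit{admissible} if it equals $c+v\cdot k$ with $v=0$ or $v=\rho_i(0)t$ for some $i$. Put $I_1=\operatorname{Rad}L$ and $I_{j+1}=[I_j,I_j]$. These are ideals, and they vanish for large $j$. The spaces $I_j(k)\subset\mathbb C^n$ of their values at $k$ satisfy, for all $k$ and $p$,
\begin{equation}
B(k,p)\bigl(\mathbb C^n,I_j(p)\bigr)\subset I_j(k+p),\qquad
B(k,p)\bigl(I_j(k),I_j(p)\bigr)\subset I_{j+1}(k+p).
\label{ideals}
\end{equation}
On a nonempty Zariski open set $U$ they have constant dimensions and form holomorphic bundles. We show by induction on $j$ that, for $k\in U$, the eigenvalues of $T(k)$ on $\mathbb C^n/I_j(k)$ are values of a finite set of admissible functions.

For $j=1$ this follows from the quoted theorem. On $W_i$ the operator $T(k)$ is multiplication by $k\cdot\rho_i(0)t$. On $\operatorname{Cur}\mathfrak g_i$ it is this scalar plus the commutator with a fixed element of $\mathfrak g_i$.

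For the inductive step put $V(p)=I_j(p)/I_{j+1}(p)$. Choose a ball in $U$ on which the distinct eigenvalues of $T(p)$ on $V(p)$, and their spectral projectors, are holomorphic. Let $\mu(p)$ be one of these eigenvalues and $P(p)$ its projector. If $\mu$ is identically zero it is admissible. Otherwise fix $p$ with $\mu(p)\neq0$, and an eigenvector $f\in V(p)$.

By (\ref{ideals}), $B(k,p)$ induces a bilinear map from $\mathbb C^n/I_j(k)$ and $V(p)$ to $V(k+p)$. The vector
\begin{equation}
P(p+k)\,B(k,p)(t,f)
\label{proj}
\end{equation}
equals $\mu(p)f$ at $k=0$, so it is nonzero for small $k$. The Jacobi identity gives
\[
T(k+p)B(k,p)(u,f)=B(k,p)\bigl(T(k)u,f\bigr)+\mu(p)B(k,p)(u,f).
\]
Decompose the class of $t$ in $\mathbb C^n/I_j(k)$ into generalized eigenvectors of $T(k)$. Since (\ref{proj}) is nonzero, $\mu(p+k)-\mu(p)$ must be one of the eigenvalues of $T(k)$ on this quotient.

By the inductive hypothesis, a finite product of holomorphic functions $\mu(p+k)-\mu(p)-F(k)$, with $F$ admissible, vanishes for all small $k\in U$. One factor therefore vanishes identically, and $\mu$ is admissible. The resulting factorization of the characteristic polynomial on $V(p)$ extends from the ball to the connected set $U$. This completes the induction. Taking $j$ with $I_j=0$, and passing from $U$ to all $k$ by continuity, we obtain (i).

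To prove (ii), let $\sigma\neq0$ be a vector homomorphism of $W$. Let $d$ be its degree and $\sigma_d$ its homogeneous part of degree $d$. Equation (\ref{hom}) reads
\[
\sigma(k+p)\bigl[(u\cdot p)v-(v\cdot k)u\bigr]
=\bigl(\sigma(k)u\cdot p\bigr)\sigma(p)v-\bigl(\sigma(p)v\cdot k\bigr)\sigma(k)u .
\]
The terms of degree $d+1$ in $p$ give $\bigl[(u-\sigma(k)u)\cdot p\bigr]\sigma_d(p)v=0$ for all $u,v,k,p$. As $\sigma_d\neq0$, we conclude that $\sigma(k)=1$.

\end{document}
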